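\documentclass[10pt,final]{IEEEtran}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Window Decoding and the Optimal Rate\\ of Unbounded Error Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper the best possible rate of unbounded error correcting codes is investigated. These codes, introduced by Efremenko and Zamir, encode a stream of unknown length so that the first $t$ code symbols protect the first $Rt$ message symbols with distance $\eps t$, for all large $t$ at once. Over the binary alphabet the smallest rate loss $1-R$ was known to lie between the orders $\sqrt{\eps}$ and $\sqrt{\eps\log\log(1/\eps)}$.

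It is shown that the true order is $\sqrt{\eps}$. Over every alphabet the smallest loss is at least $\sqrt{2\eps}-\frac32\eps$ and at most $50\sqrt{\eps}$. The codes are nonlinear and are decoded from left to right in windows of all dyadic sizes. A short window locates its content only up to a Hamming ball, and the rest of the information is collected by longer windows. It is also shown that the constant $\sqrt2$ is the correct one for large alphabets.
\end{abstract}

\section{Introduction}

When a long stream is sent over an unreliable link, the sender often does not know when the transmission will be cut off. A single block code then guarantees nothing before the block is complete. Short blocks do not help either, since a small fraction of errors in the stream can destroy one of them entirely. Efremenko and Zamir~\cite{ez} formalized what one would like to have instead. In their \emph{unbounded codes} of rate $R$ and distance $\eps$, the first $Rt$ message symbols can be recovered from the first $t$ code symbols even if fewer than $\eps t$ of these are erased, and this holds for every large $t$. For the best rate $R_q(\eps)$ over $q$ symbols they proved in the binary case that
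\begin{equation}\label{gap}
c_1\sqrt{\eps}\le 1-R_2(\eps)\le c_2\sqrt{\eps\log\log(1/\eps)}
\end{equation}
for small $\eps$, with positive constants $c_1,c_2$. We know of no later improvement of either side. In this paper we close the gap. We prove that, for every $q\ge2$,
\begin{equation}\label{result}
\sqrt{2\eps}-\tfrac32\eps\le 1-R_q(\eps)\le 50\sqrt{\eps}.
\end{equation}

Similar in form to our decoder is the erasure decoder of Tom\'as, Rosenthal and Smarandache~\cite{trs} for convolutional codes with a maximum distance profile (MDP). It moves along the received sequence, uses what it has already recovered as a guard space, and obtains the next piece of information from one window. The size of this window may change from step to step. A short window gives an early answer, and a long window contains more redundancy.

For MDP codes, which live over large fields, each erasure costs one check symbol in the window. Over the binary alphabet, protecting the exact content of a window of length $w$ against any $E$ erasures costs on the order of $E\log(w/E)$ symbols. We therefore ask less of a window. It only has to determine its content up to a Hamming ball of radius $dw$, and this costs $O(E\log(1/d))$ symbols, whatever $w$ is. Each time the window length doubles, we use such windows half as often and divide $d$ by four. Both the redundancy and the amount of undecoded information are then given by convergent series. This yields finite codes of length $N$ whose decoder is never more than $11\sqrt{EN}$ symbols behind the channel. Joining these codes gives the right side of~\eqref{result}.

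As a last step we prove the left side of~\eqref{result} by an entropy argument which applies to all codes and alphabets. We then show that it is attained up to $O(\eps)$ when the alphabet is large.

The closest earlier construction is the one behind~\eqref{gap}. It uses two time scales. Short blocks are encoded with nonlinear \emph{subset codes}, which protect a part of their content, and an occasional checksum releases the rest. The idea of protecting only a part of a block is thus due to~\cite{ez}. What we add is a way of finding a subset code inside an arbitrary set of words, so that the step can be repeated on overlapping windows, and a schedule which uses all scales at bounded total cost. The first ingredient rests on the random clustering of Calinescu, Karloff and Rabani~\cite{ckr}; see also Linial and Saks~\cite{ls}.

Dyadic windows are familiar from tree codes~\cite{sch}, for which explicit asymptotically good constructions were recently found~\cite{do,wang}. Tree codes measure distance relative to the time since the first disagreement, and so they address a different requirement~\cite{ez}. Like the codes of~\cite{ez}, ours are obtained by existence arguments. We do not give efficient algorithms for them.

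The remaining sections are arranged in the following way. Section~\ref{Prelim} contains the definitions and the known bounds. Section~\ref{One} explains with an MDP code where the square root comes from. In Section~\ref{All} we construct the finite codes, and in Section~\ref{Unb} the unbounded ones. Section~\ref{Comp} proves the upper bound on the rate and treats large alphabets.

\section{Preliminaries}\label{Prelim}

Throughout, $\Sigma$ is an alphabet with $q\ge 2$ symbols, used both for messages and for codewords. We write $x_{[1,t]}$ for the first $t$ symbols of $x$ and $d_H$ for the Hamming distance.

\subsection{Unbounded codes}

The channel is controlled by an adversary who knows the code and the message. Two sets of words at distance greater than $E$ can be told apart after $E$ erasures, or after $\lfloor E/2\rfloor$ errors. We therefore state everything in terms of distance.

\begin{definition}[\cite{ez}]\label{unbdef}
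Let $0<R,\eps\le1$. A map $C:\Sigma^{\N}\to\Sigma^{\N}$ is an \textbf{$(R,\eps)$-unbounded code} if for all sufficiently large $t$ and all messages $x,x'$ which differ in their first $\lfloor Rt\rfloor$ symbols,
\[
d_H\bigl(C(x)_{[1,t]},C(x')_{[1,t]}\bigr)\ge\eps t .
\]
The supremum of the rates $R$ for which such a code exists is denoted by $R_q(\eps)$. It is $0$ if there is no such code.
\end{definition}

In~\cite{ez} the condition is imposed on messages which differ in their first $i$ symbols, for all large $i$ and all $t\ge i/R$. The two formulations are equivalent. Note that a code symbol may depend on message symbols which are not yet due.

Besides~\eqref{gap}, it is proved in~\cite{ez} that the smallest rate loss of binary \emph{linear} unbounded codes is $\Theta(\sqrt{\eps\log(1/\eps)})$. Binary codes which attain~\eqref{result} for small $\eps$ must therefore be nonlinear.

\subsection{Codes with bounded lag}

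It is convenient to study a finite version of the problem first.

\begin{definition}\label{lagdef}
Let $N,E,\Lambda$ be integers with $1\le E\le N$ and $0\le\Lambda\le N$. A map $C:\Sigma^{N-\Lambda}\to\Sigma^N$ is an \textbf{$(N,E,\Lambda)$ code} if for every $t$ with $\Lambda<t\le N$ and all messages $x,x'$ which differ in their first $t-\Lambda$ symbols,
\[
d_H\bigl(C(x)_{[1,t]},C(x')_{[1,t]}\bigr)>E .
\]
We call $\Lambda$ the \textbf{lag}.
\end{definition}

Taking $t=N$ shows that such a code is injective. Let
\[
V(w,r)=\sum_{i\le r}\binom wi(q-1)^i
\]
be the size of a Hamming ball of radius $r$ in $\Sigma^w$. We will need two standard estimates.

\begin{lemma}\label{vol}
Let $0<d\le\frac12$ and $r=\lfloor dw\rfloor$, and let $E\ge0$ be an integer. Then
\begin{align}
\log_q V(w,r)&\le dw\bigl(3+\log_2(1/d)\bigr),\label{vol1}\\
\log_q\frac{V(w,r+E)}{V(w,r)}&\le E\bigl(1+\log_2(1/d)\bigr).\label{vol2}
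\end{align}
\end{lemma}

\begin{IEEEproof}
We have $V(w,r)\le q^{dw}2^{wh(d)}$, where the binary entropy function satisfies $h(d)\le d\log_2(e/d)$. Since $q\ge2$ and $\log_2e<2$, this gives~\eqref{vol1}. For $i\ge r$ we have $i+1>dw$, and hence
\[
\binom w{i+1}(q-1)^{i+1}\le\frac{q-1}{d}\binom wi(q-1)^i .
\]
It follows that $V(w,i+1)\le(q/d)\,V(w,i)$. Applying this $E$ times gives~\eqref{vol2}.
\end{IEEEproof}

\section{Decoding with windows of one size}\label{One}

This section serves as motivation and is not used in the proofs. An $(n,k,\delta)$ MDP convolutional code has column distances $d_j^c=(n-k)(j+1)+1$ for all $j\le\lfloor\delta/k\rfloor+\lfloor\delta/(n-k)\rfloor$. Such codes exist over sufficiently large fields~\cite{hrs}. If the past is known, the decoder of~\cite{trs} recovers the next block from a window of $j+1$ blocks containing at most $(n-k)(j+1)$ erasures.

\begin{example}\label{mdpex}
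Let $N=10^6$ and $E=100$, and take a $(100,99,99)$ MDP code. A window of $100$ blocks tolerates $E$ erasures. After $m\ge 99$ complete blocks, the first $99(m-99)$ message symbols are therefore protected. For $t\le N$ and $m=\lfloor t/100\rfloor$ we have
\[
t-99(m-99)\le m+9900\le 19900 .
\]
We obtain an $(N,E,\Lambda)$ code with $\Lambda=19900<2\sqrt{EN}$. About half of this lag is \textbf{redundancy}, that is, symbols spent on checks. The other half is \textbf{backlog}, that is, information which has been sent but whose window is not yet complete. \hfill$\square$
\end{example}

\begin{remark}
In general, windows of length $w$ lead to a redundancy of about $EN/w$ and a backlog of about $w$. The two balance at $w=\sqrt{EN}$. Over the binary alphabet the first term acquires the factor $\log(w/E)$ if every window has to be recovered exactly. We will see that exact recovery can be postponed, provided that very little information has to wait for it. \hfill$\square$
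\end{remark}

\section{Decoding with windows of all sizes}\label{All}

We will attach to each message prefix a set of code prefixes. The logarithm of the size of this set is the backlog. Decoding further message symbols will amount to deciding, by looking at one window, which of several subsets contains the transmitted word.

\subsection{Splitting a set inside a window}

The following lemma provides these subsets. Apart from its size and the number of its prefixes, nothing is assumed about the set $Z$.

\begin{lemma}\label{split}
Let $a,b,k,E\ge0$ and $w\ge1$ be integers and let $0<d\le\frac12$. Let $\mathcal P$ be a set of at most $q^a$ words of equal length, and let $Z\subseteq\mathcal P\times\Sigma^w$. Assume that
\begin{align}
b&\ge a+dw\bigl(3+\log_2(1/d)\bigr),\label{hyp1}\\
\log_q|Z|&\ge k+b+1+E\bigl(1+\log_2(1/d)\bigr).\label{hyp2}
\end{align}
Then $Z$ has $q^k$ subsets, each with exactly $q^b$ elements, such that words from different subsets differ in more than $E$ of their last $w$ positions.
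\end{lemma}

\begin{IEEEproof}
Let $r=\lfloor dw\rfloor$, and for $z\in Z$ let $\pi(z)\in\Sigma^w$ consist of the last $w$ symbols of $z$. Following~\cite{ckr}, order $\Sigma^w$ uniformly at random. Let $c(z)$ be the first word in this order whose distance from $\pi(z)$ is at most $r+E$. We keep $z$ if $d_H(\pi(z),c(z))\le r$.

The word $c(z)$ is uniformly distributed on the ball of radius $r+E$ around $\pi(z)$. Hence $z$ is kept with probability $V(w,r)/V(w,r+E)$. By~\eqref{vol2} and~\eqref{hyp2} we can fix an order for which at least $q^{k+b+1}\ge 2q^{k+b}$ words are kept.

Call the set of kept words with a given value of $c(z)$ a cluster. By~\eqref{vol1} and~\eqref{hyp1}, a cluster has at most $q^aV(w,r)\le q^b$ elements. Let $z$ and $z'$ lie in different clusters, and suppose that $c(z)$ precedes $c(z')$. The definition of $c(z')$ gives $d_H(\pi(z'),c(z))>r+E$, while $d_H(\pi(z),c(z))\le r$. Therefore
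\[
d_H(\pi(z),\pi(z'))>E .
\]

Now collect the clusters one after the other into groups, closing a group as soon as it contains at least $q^b$ words. A closed group has fewer than $2q^b$ words, and fewer than $q^b$ words are left over. If there are $G$ closed groups, then $2q^{k+b}<(2G+1)q^b$, and so $G\ge q^k$. We select $q^k$ groups and retain $q^b$ words from each of them.
\end{IEEEproof}

\subsection{Construction of the nested sets}

Divide the code sequence into blocks of length $n$. For $s\ge1$ let $\nu(s)$ be the largest $j$ such that $2^j$ divides $s$. The \textbf{window} $W_s$ consists of the last $2^{\nu(s)}$ blocks among the blocks $1,\ldots,s$. Put
\[
d_j=4^{-j-2},\qquad \beta_j=\bigl\lceil(2j+7)\,2^{-j-4}\,n\bigr\rceil .
\]
Let $b_s$ be the sum of $\beta_j$ over the powers $2^j$ in the binary expansion of $s$, with $b_0=0$. Thus
\begin{equation}\label{rec}
b_s=b_{s-2^{\nu(s)}}+\beta_{\nu(s)} .
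\end{equation}
Finally, define
\begin{equation}\label{ks}
k_s=n+b_{s-1}-b_s-(2\nu(s)+5)E-1
\end{equation}
and $K_s=k_1+\cdots+k_s$, with $K_0=0$.

\begin{theorem}\label{nested}
Let $n,E,S$ be positive integers such that $n\ge2(2j+7)E$ whenever $2^j\le S$. Then $k_1,\ldots,k_S\ge0$, and there is a map $C:\Sigma^{K_S}\to\Sigma^{Sn}$ with the following property. If two messages agree in their first $K_{s-1}$ symbols and differ in their first $K_s$ symbols, then their codewords differ in more than $E$ positions of $W_s$. Moreover, for $0\le s\le S$,
\begin{equation}\label{Ks}
K_s\ge sn-\tfrac98n-9sE .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $1\le s\le S$ and $j=\nu(s)$. The binary expansion of $s-1$ contains that of $s-2^j$, so $b_{s-1}\ge b_{s-2^j}$. By~\eqref{rec} we get $b_s-b_{s-1}\le\beta_j\le n/2+1$. Hence
\[
k_s\ge n/2-(2j+5)E-2\ge n/2-(2j+7)E\ge0 .
\]

By induction on $s$ we define, for every $u\in\Sigma^{K_s}$, a set $Y_s(u)\subseteq\Sigma^{sn}$ with exactly $q^{b_s}$ elements. The set $Y_0$ consists of the empty word. For $u\in\Sigma^{K_{s-1}}$ and $v\in\Sigma^{k_s}$, the set $Y_s(uv)$ will be contained in
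\[
Z=Y_{s-1}(u)\times\Sigma^n .
\]

Assume that the sets have been defined up to stage $s-1$, and fix $u$. Let $j=\nu(s)$, let $u'$ consist of the first $K_{s-2^j}$ symbols of $u$, and let $\mathcal P=Y_{s-2^j}(u')$. Since the earlier sets are nested, we have $Z\subseteq\mathcal P\times\Sigma^w$ with $w=2^jn$. We apply Lemma~\ref{split} with
\[
d=d_j,\qquad a=b_{s-2^j},\qquad b=b_s,\qquad k=k_s .
\]
Here $\log_2(1/d)=2j+4$, so that
\[
dw\bigl(3+\log_2(1/d)\bigr)=(2j+7)\,2^{-j-4}\,n\le\beta_j .
\]
Thus~\eqref{hyp1} follows from~\eqref{rec}. Since $\log_q|Z|=b_{s-1}+n$, condition~\eqref{hyp2} holds with equality by~\eqref{ks}. We take the $q^{k_s}$ subsets given by the lemma as the sets $Y_s(uv)$, $v\in\Sigma^{k_s}$.

Let $C(x)$ be any element of $Y_S(x)$. For every $s$, its first $sn$ symbols lie in $Y_s(x_{[1,K_s]})$. If two messages begin with $uv$ and $uv'$, where $u\in\Sigma^{K_{s-1}}$ and $v\ne v'$, then these code prefixes lie in $Y_s(uv)$ and $Y_s(uv')$. They therefore differ in more than $E$ positions of $W_s$.

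It remains to prove~\eqref{Ks}. Summing~\eqref{ks} gives
\[
K_s=sn-b_s-s-E\sum_{i=1}^s(2\nu(i)+5).
\]
We have $\sum_{i\le s}\nu(i)=\sum_{l\ge1}\lfloor s/2^l\rfloor\le s$, so the last sum is at most $7s$. We also have $\sum_{j\ge0}(2j+7)2^{-j}=18$, and the expansion of $s$ has at most $s$ terms. Hence $b_s\le\frac98n+s$. Since $E\ge1$, inequality~\eqref{Ks} follows.
\end{IEEEproof}

\begin{remark}
The theorem gives a decoder of the same form as that of~\cite{trs}. The message symbols found so far act as a guard space, because they identify the set $Y_{s-1}(u)$. If $W_s$ contains at most $E$ erasures, then exactly one of the sets $Y_s(uv)$ has a word which agrees with the received symbols in $W_s$. This determines $v$, and the decoder moves on. The word itself need not be determined, and no other part of the received sequence is inspected. \hfill$\square$
\end{remark}

\begin{example}
Let $n=1280$, $E=10$ and $S=8$. Then $(\beta_0,\beta_1,\beta_2,\beta_3)=(560,360,220,130)$, and the stages are as follows.
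\[
\begin{array}{|c|c|c|c|}\hline
s&\text{blocks in }W_s&b_s&k_s\\ \hline
1&1&560&669\\
2&1,2&360&1409\\
3&3&920&669\\
4&1,\ldots,4&220&1889\\
5&5&780&669\\
6&5,6&580&1409\\
7&7&1140&669\\
8&1,\ldots,8&130&2179\\ \hline
\end{array}
\]
After seven blocks $y_1,\ldots,y_7$ the backlog is made up of three parts,
\[
\overbrace{y_1\;y_2\;y_3\;y_4}^{220}\;\;\overbrace{y_5\;y_6}^{360}\;\;\overbrace{y_7}^{560}.
\]
The older and longer windows hold less undecoded information. The window $W_8$ then reduces the backlog from $1140$ to $130$. \hfill$\square$
\end{example}

Choosing the block length as in Section~\ref{One} gives a lag of the same order as in Example~\ref{mdpex}, now over any alphabet.

\begin{corollary}\label{finite}
For all $q\ge2$ and $1\le E\le N$ there is an $(N,E,\Lambda)$ code with $\Lambda\le11\sqrt{EN}$.
\end{corollary}

\begin{IEEEproof}
Let $\xi=\sqrt{N/E}$, so that $\sqrt{EN}=\xi E$. If $\xi\le11$ we may take $\Lambda=N$. Otherwise let $n=\lceil2\xi E\rceil$ and $S=\lfloor N/n\rfloor$. Then $1\le S\le\xi/2$. If $2^j\le S$, we have
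\[
2j+7\le\max\{11,2^{j+1}\}\le\xi ,
\]
so Theorem~\ref{nested} applies. For $t\le N$ and $s=\lfloor t/n\rfloor$, inequality~\eqref{Ks} gives
\[
t-K_s\le\tfrac{17}8n+9SE\le\tfrac{35}4\xi E+\tfrac{17}8\le11\xi E .
\]
Put $\Lambda=\lfloor11\xi E\rfloor$. Then $K_s\ge t-\Lambda$, and in particular $K_S\ge N-\Lambda$. Pad messages to length $K_S$ and codewords to length $N$ with a fixed symbol. Two messages which differ in their first $t-\Lambda$ symbols are separated in one of the windows $W_1,\ldots,W_s$, and these lie in the first $t$ positions.
\end{IEEEproof}

\section{Construction of unbounded codes}\label{Unb}

We now use the codes of Corollary~\ref{finite} one after the other, with doubling lengths. The required distance $\eps t$ grows with $t$, so the protection of old symbols has to be renewed. As in~\cite{ez}, this is done with a checksum of the past. It is needed only once per doubling.

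\begin{theorem}\label{main}
For every $q\ge2$ and $0<\eps<1/2500$ there is a $(1-50\sqrt\eps,\eps)$-unbounded code over $\Sigma$.
\end{theorem}

\begin{IEEEproof}
Fix $i_0$ with $4\eps2^{i_0}\ge1$. For $i\ge i_0$ let
\[
E_i=\lfloor4\eps2^i\rfloor,\qquad p_i=\lceil\sqrt\eps\,2^i\rceil\le2\sqrt\eps\,2^i .
\]
By Corollary~\ref{finite} there is a $(2^i,E_i,\Lambda_i)$ code $C_i$ with $\Lambda_i\le22\sqrt\eps\,2^i$.

By~\eqref{vol1} with $d=4\eps$,
\[
\log_qV(2^i,E_i)\le4\eps\bigl(1+\log_2(1/\eps)\bigr)2^i\le p_i .
\]
The last step holds because $4\sqrt\eps\,(1+\log_2(1/\eps))$ is increasing on $(0,1/2500]$ and is less than $1$ at the right endpoint. Greedy coloring therefore gives a map $\chi_i:\Sigma^{2^i}\to\Sigma^{p_i}$ which takes different values on distinct words at distance at most $E_i$.

The first $2^{i_0}$ code symbols are constant. For $i\ge i_0$, call the positions $2^i+1,\ldots,2^{i+1}$ epoch $i$. Let $y$ be the word sent before this epoch. In epoch $i$ we send a codeword of $C_i$. Its input consists of $\chi_i(y)$, followed by the next $2^i-\Lambda_i-p_i>0$ message symbols.

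Let $t$ lie in epoch $i>i_0$. Let $k(t)$ be the number of message symbols used in the earlier epochs, plus $\max\{0,t-2^i-\Lambda_i-p_i\}$. Then
\[
k(t)\ge t-2^{i_0}-\sum_{l=i_0}^i(\Lambda_l+p_l)\ge t-2^{i_0}-48\sqrt\eps\,t ,
\]
which is at least $(1-50\sqrt\eps)t$ for large $t$.

Let $x$ and $x'$ differ in their first $k(t)$ symbols, and let $l\le i$ be the epoch in which their first difference is used. We distinguish three cases.

If $l=i$, the inputs of $C_i$ differ in their first $t-2^i-\Lambda_i$ symbols. The codewords then differ in more than $E_i\ge E_{i-1}$ positions up to time $t$.

If $l<i$ and the inputs of $C_{i-1}$ differ, the codewords differ in more than $E_{i-1}$ positions of epoch $i-1$.

If $l<i$ and the inputs of $C_{i-1}$ agree, then $l\le i-2$. The code prefixes of length $2^{i-1}$ are distinct, since $C_l$ is injective. They have the same value under $\chi_{i-1}$, and so they differ in more than $E_{i-1}$ positions.

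In every case the distance up to time $t$ is at least $E_{i-1}+1>\eps2^{i+1}\ge\eps t$.
\end{IEEEproof}

\section{Comparison between small and large alphabets}\label{Comp}

We now show that no alphabet allows a rate loss of smaller order, and we determine the leading constant for large alphabets.

\subsection{An upper bound on the rate}

The upper bounds of~\cite{ez} show that redundancy has to accumulate along the stream. We follow this plan, but charge the backlog separately for windows of different lengths. Entropies are taken to the base $q$.

\begin{lemma}\label{entropy}
Let $X$ be a random word in $\Sigma^t$ and put $\rho(i)=i-H(X_{[1,i]})$ for $0\le i\le t$. Let $E\ge0$, and let $M$ be a random variable which is determined by any $t-E$ symbols of $X$. Then, for every integer $A\ge0$ with $AE\le t$,
\[
t-H(M)\ge\rho(t)+AE-\sum_{a=1}^A\bigl(\rho(t)-\rho(t-aE)\bigr).
\]
\end{lemma}

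\begin{IEEEproof}
For $1\le a\le A$ write $X=(U_a,B_a,T_a)$, where the three parts have lengths $t-aE$, $E$ and $(a-1)E$. Since $(U_a,T_a)$ determines $M$,
\begin{align*}
H(X)&=H(U_a,T_a)+H(B_a\mid U_a,T_a)\\
&\le H(U_a)+(a-1)E+H(B_a\mid U_a,M).
\end{align*}
In terms of $\rho$ this says that
\[
H(B_a\mid U_a,M)\ge E-\bigl(\rho(t)-\rho(t-aE)\bigr).
\]
We sum over $a$. By the chain rule the left sides add up to at most $H(X\mid M)$. Since $M$ is a function of $X$, this equals $t-\rho(t)-H(M)$.
\end{IEEEproof}

\begin{theorem}\label{converse}
Let $A\ge1$ be an integer with $\eps A(A+1)\le2$. Every $(R,\eps)$-unbounded code, over any alphabet, satisfies $1-R\ge A\eps$. In particular,
\[
1-R\ge\sqrt{2\eps}-\tfrac32\eps .
\]
\end{theorem}

\begin{IEEEproof}
Choose the first $K$ message symbols uniformly at random and keep the later ones constant. Let $\rho_K(i)\in[0,i]$ be $i$ minus the entropy of the first $i$ code symbols. By a diagonal argument there is a sequence of values of $K$ along which $\rho_K(i)$ tends to a limit $\rho(i)$ for every $i$.

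Let $t$ be large, $K\ge Rt$ and $E=\lceil\eps t\rceil-1$. Let $M$ consist of the first $\lfloor Rt\rfloor$ message symbols. By Definition~\ref{unbdef}, any $t-E$ of the first $t$ code symbols determine $M$. Also $AE\le t$, because $A\eps\le1$. Applying Lemma~\ref{entropy} and passing to the limit in $K$, we obtain
\begin{equation}\label{lim}
t-\lfloor Rt\rfloor\ge\rho(t)+AE-\sum_{a=1}^A\bigl(\rho(t)-\rho(t-aE)\bigr).
\end{equation}

Let $\mu=\liminf_{t\to\infty}\rho(t)/t\in[0,1]$, and let $t$ run through a sequence for which $\rho(t)/t\to\mu$. Along this sequence,
\[
\liminf\,\rho(t-aE)/t\ge\mu(1-a\eps).
\]
Indeed, either $t-aE\to\infty$ or the right side is zero. Dividing~\eqref{lim} by $t$ now gives
\[
1-R\ge A\eps+\mu\Bigl(1-\frac{\eps A(A+1)}2\Bigr)\ge A\eps .
\]
The largest admissible $A$ satisfies $(A+1)(A+2)>2/\eps$, and hence $A>\sqrt{2/\eps}-\frac32$.
\end{IEEEproof}

Theorems~\ref{main} and~\ref{converse} together give the result announced in the introduction. For $\eps\ge1/2500$ its upper bound is trivial.

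\begin{corollary}\label{order}
For every $q\ge2$ and $0<\eps\le1$,
\[
\sqrt{2\eps}-\tfrac32\eps\le1-R_q(\eps)\le50\sqrt\eps .
\]
In particular $R_2(\eps)=1-\Theta(\sqrt\eps)$ as $\eps\to0$.
\end{corollary}

The same lemma shows that Corollary~\ref{finite} has the right order for all values of its parameters.

\begin{corollary}\label{finiteconv}
Every $(N,E,\Lambda)$ code satisfies $\Lambda>\frac13\sqrt{EN}$.
\end{corollary}

\begin{IEEEproof}
Choose the message uniformly at random. For $E\le t\le N$ we apply Lemma~\ref{entropy} to the first $t$ code symbols and the first $\max\{0,t-\Lambda\}$ message symbols. Then $t-H(M)\le\Lambda$. The function $\rho$ is nonnegative and nondecreasing. For $t=N$, the choices $A=0$ and $A=1$ give $\rho(N)\le\Lambda$ and $E\le\Lambda$.

Now let $A=\lceil2\Lambda/E\rceil$, so that $2\Lambda\le AE\le3\Lambda$. For $AE\le t\le N$ the lemma gives
\[
\rho(t)-\rho(t-AE)\ge E-\Lambda/A\ge E/2 .
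\]
Hence $\lfloor N/(AE)\rfloor\,E/2\le\rho(N)\le\Lambda$. It follows that $N<AE(2\Lambda/E+1)\le9\Lambda^2/E$.
\end{IEEEproof}

\subsection{Large alphabets}

In the linear codes of~\cite{ez}, the $p$-th code symbol is a random linear form in about $\alpha p$ message symbols, for one fixed $\alpha$. When a symbol consists of many bits, we can give each bit its own value of $\alpha$. Each part of the message is then spread thinly over a window, and the windows are staggered, much as in the streaming codes of Leong and Ho~\cite{lh}.

\begin{theorem}\label{large}
Let $0<\lambda<1$, $0<R<1-\lambda$ and
\[
0<\eps<\frac{\lambda^2(1-\lambda)}{2(1+\lambda)} .
\]
For all sufficiently large $m$ there is an $\F_2$-linear $(R,\eps)$-unbounded code over $\Sigma=\F_2^m$.
\end{theorem}

\begin{IEEEproof}
For $1\le\ell\le m$ let $\alpha_\ell=1-\lambda(2\ell-1)/(2m)$. These numbers lie in $(1-\lambda,1)$, have spacing $\lambda/m$ and have mean $1-\lambda/2$. Read the message as a sequence of bits. Let bit $\ell$ of the $p$-th code symbol be a uniformly random linear form in the first $\lfloor\alpha_\ell pm\rfloor$ message bits, all forms being independent.

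Fix $t$ and put $v=(1-\lambda)t$. By linearity, the code fails at time $t$ only if some message $x$ has its first nonzero bit at an index $i\le Rtm$ and has fewer than $\eps t$ nonzero code symbols up to time $t$. Fix $i$ and put $u=i/m$.

Call a pair $(p,\ell)$ useful if $u\le\alpha_\ell p\le v$. For a useful pair we have $u\le p\le t$. The corresponding form involves bit $i$ and no bit beyond $vm$. For a fixed $x$, the useful code bits are therefore independent and uniform. They depend only on the first $\lfloor vm\rfloor$ bits of $x$, for which there are at most $2^{m(v-u)}$ possibilities.

By the convexity of $\alpha\mapsto1/\alpha$, the number of useful pairs is at least
\[
\sum_{\ell=1}^m\Bigl(\frac{v-u}{\alpha_\ell}-1\Bigr)\ge m(v-u)\Bigl(1+\frac\lambda2\Bigr)-m .
\]
For a given $p\ge u$, the useful values $\alpha_\ell$ lie in an interval of length at most $(v-u)/u$, and there are at most $m$ of them. Their number is thus at most
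\[
\frac{m(v-u)}{\max\{v-u,\lambda u\}}+1\le m(v-u)\,\frac{1+\lambda}{\lambda v}+1 .
\]
Consequently, outside any set of fewer than $\eps t$ positions there are at least $m(v-u)(1+\eta)-m-t$ useful pairs, where
\[
\eta=\frac\lambda2-\frac{\eps(1+\lambda)}{\lambda(1-\lambda)}>0 .
\]

We take a union bound over the at most $mt$ values of $i$, the at most $2^t$ sets of positions, and the relevant bits of $x$. Since $v-u\ge(1-\lambda-R)t$, the probability of a failure at time $t$ is at most
\[
mt\,2^{\,m+2t-\eta m(1-\lambda-R)t}.
\]
If $\eta m(1-\lambda-R)\ge3$, these bounds have a finite sum over $t$. With positive probability there is then no failure from some time on.
\end{IEEEproof}

\begin{corollary}\label{const}
For $0<\eps\le1/50$,
\[
\sqrt{2\eps}-\tfrac32\eps\le1-\sup_qR_q(\eps)\le\sqrt{2\eps}+4\eps .
\]
\end{corollary}

\begin{IEEEproof}
The first inequality is Theorem~\ref{converse}. For the second, let $\sigma=\sqrt{2\eps}\le\frac15$ and $\lambda=\sigma+2\sigma^2=\sqrt{2\eps}+4\eps$. Then
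\[
\lambda^2(1-\lambda)-2\eps(1+\lambda)=\sigma^3(2-4\sigma-12\sigma^2-8\sigma^3)
\]
is positive, and Theorem~\ref{large} applies to every $R<1-\lambda$.
\end{IEEEproof}

The alphabet therefore affects the optimal rate loss by at most a constant factor as $\eps\to0$. This is in contrast to block codes, where the loss has order $\eps\log(1/\eps)$ over the binary alphabet and order $\eps$ over large alphabets.

\section{Conclusions}

We have determined the order of the optimal rate loss of unbounded codes. It is $\sqrt\eps$ over every alphabet, with constants that do not depend on the alphabet (Corollary~\ref{order}). This closes the gap~\eqref{gap} left in~\cite{ez}. Combined with the bound of~\cite{ez} for linear codes, it shows that binary linear codes lose a factor of exactly $\Theta(\sqrt{\log(1/\eps)})$.

For a transmission of length $N$ with $E$ erasures, the smallest lag is $\Theta(\sqrt{EN})$ for all $1\le E\le N$ (Corollaries~\ref{finite} and~\ref{finiteconv}). The order that MDP codes reach over large fields is thus already available over two symbols, if the windows have varying sizes and each of them is only partly decoded.

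For large alphabets the optimal loss is $\sqrt{2\eps}+O(\eps)$ (Corollary~\ref{const}). We have not tried to optimize the constant $50$, and the correct constant for the binary alphabet remains unknown. It also remains open whether a binary code with loss $O(\sqrt\eps)$ can be encoded and decoded in polynomial time.

\end{document}
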